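\documentclass[11pt,reqno]{amsproc}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\nH}[1]{\Vert #1\Vert_{\cH}}
\newcommand{\ns}[1]{\Vert #1\Vert_{*}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title[]{Global weak solutions for generalized SQG with data of finite Hamiltonian}
\author{Claude}
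\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the inviscid generalized surface quasi-geostrophic equations, posed on an arbitrary bounded open subset of the plane, have a global weak solution for every initial datum of finite Hamiltonian. The solution conserves the Hamiltonian at all times with at most one exception. Away from the Euler endpoint of the family, it can be chosen to propagate any given $L^p$ bound of the datum, $1\le p\le\infty$. The proof represents the nonlinearity by a stress which the Hamiltonian controls with a sharp constant, and combines vanishing viscosity with convex integration.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega$ is a nonempty bounded open subset of $\Rr^2$, with no assumption on its boundary, and $\Lambda$ is the square root of its Dirichlet Laplacian. The generalized surface quasi-geostrophic (SQG) equations are
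\begin{equation}\label{gSQG}
\pa_t\theta+u\cdot\nabla\theta=0,\qquad u=\nabla^\perp\psi,\qquad \psi=\Lambda^{-\alpha}\theta,\qquad \alpha\in(0,2],
\end{equation}
where $\nabla^\perp=(-\pa_2,\pa_1)$. They include the SQG equation ($\alpha=1$) and the vorticity form of the Euler equations ($\alpha=2$). Smooth solutions conserve all $L^p$ norms of $\theta$, as well as the Hamiltonian
\[
\int_\Omega\theta\psi\,dx=\nH{\theta}^2,\qquad \cH:=D(\Lambda^{-\alpha/2}).
\]

Without boundaries, global weak solutions with $L^2$ data are due to Resnick \cite{Res} for $\alpha=1$, and to Chae, Constantin, C\'ordoba, Gancedo and Wu \cite{CCCGW} for $\alpha<1$. In smooth bounded domains they were obtained by Constantin and H.~Q.~Nguyen \cite{CN} for $\alpha=1$, and by H.~Q.~Nguyen \cite{Ngu} for $\alpha\in(0,1)$. The latter theorem is our starting point. The integrability of the datum has been lowered in several steps towards the exponent
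\[
p_\alpha=\frac{4}{2+\alpha},
\]
which for $\alpha<2$ is critical for the embedding $L^p\subset\cH$. Marchand \cite{Mar} treated $p>4/3$ for SQG in $\Rr^2$. On $\Tt^2$, solutions which conserve the Hamiltonian were constructed for $L^{p_\alpha}$ data by De Rosa, Latocca and Park \cite{DLP} when $\alpha=1$, and by De Rosa and Yuzbasioglu \cite{DY} when $\alpha\in(0,2)$. For $\alpha=1$, Constantin, Ignatova and Q.-H.~Nguyen \cite{CIN} reached the Lorentz space $L^{4/3,2}$, in $\Rr^2$ and in smooth bounded domains. In all these works, integrability supplies compactness in $\cH$. To our knowledge, for $\alpha<2$ general data of finite Hamiltonian have been treated only in the presence of dissipation \cite{Mar,DY,Kum}. Convex integration has produced nonunique weak solutions of SQG, see for instance \cite{BSV,BJN}.

More is known for the Euler equations. Delort \cite{Del} treated vortex sheets of one sign. On $\Tt^d$, Wiedemann \cite{Wie} constructed weak solutions for every $L^2$ velocity, with an initial jump of the energy, and very recently solutions whose energy never exceeds the initial one were constructed in \cite{Adm}.

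In this paper we remove the integrability assumption for the whole family \eqref{gSQG}. Let $\phi\in C_0^\infty(\Omega)$. We show in Lemma \ref{lemm:rep} that the quadratic form $\theta\mapsto\int_\Omega\theta u\cdot\nabla\phi\,dx$, defined on $H^1_0(\Omega)$, has a unique continuous extension to $\cH$, denoted by $\langle N(\theta),\phi\rangle$. In the setting of \cite{Ngu} it agrees on $L^2(\Omega)$, by density, with the commutator form used there. A \emph{weak solution} is a weakly continuous map $\theta:[0,\infty)\to\cH$ such that
\begin{equation}\label{weak}
\langle\theta(t)-\theta(s),\phi\rangle=\int_s^t\langle N(\theta(\tau)),\phi\rangle\,d\tau\qquad\forall\,0\le s<t,\quad\forall\phi\in C_0^\infty(\Omega).
\end{equation}
This is the usual distributional formulation, integrated in time. We call $\theta$ \emph{admissible} if $\nH{\theta(t)}\le\nH{\theta(0)}$ for all $t\ge0$.

\begin{theo}\label{main}
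Let $\alpha\in(0,2]$ and $\theta_0\in\cH$. There exists an admissible weak solution of \eqref{gSQG} with $\theta(0)=\theta_0$ such that
\begin{equation}\label{cons}
\nH{\theta(t)}=\nH{\theta_0}
\end{equation}
for all $t\ge0$ with at most one exception. It is strongly continuous in $\cH$ at every time at which \eqref{cons} holds. If $\alpha\in(0,2)$, we have in addition:
\begin{itemize}
\item[(i)] If $\theta_0\in\cH\cap L^p(\Omega)$ for some $p\in[1,\infty]$, the solution can be chosen so that
\begin{equation}\label{Lp}
\Vert\theta(t)\Vert_{L^p(\Omega)}\le\Vert\theta_0\Vert_{L^p(\Omega)}\qquad\forall t\ge0.
\end{equation}
The same holds with $L^p(\Omega)$ replaced by the space $\cM(\Omega)$ of finite signed measures.
\item[(ii)] If $\theta_0\in L^{p_\alpha,2}(\Omega)$, in particular if $\theta_0\in L^p(\Omega)$ with $p\ge p_\alpha$, then $\theta_0\in\cH$ and the solution can be chosen to be a vanishing viscosity limit which satisfies \eqref{cons} for all $t\ge0$ and \eqref{Lp} for all $p\in[1,\infty]$.
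\end{itemize}
\end{theo}

The theorem of \cite{Ngu} is the case where $\theta_0\in L^2(\Omega)$, $\alpha<1$ and $\Omega$ is smooth. Part (ii) extends the Lorentz class of \cite{CIN} to all $\alpha\in(0,2)$ and all bounded open sets. The first assertion, and part (i) for $p<p_\alpha$ and for measures, concern data for which no compactness in $\cH$ is available. No sign condition is imposed on the measures. When $\alpha=2$, \eqref{weak} is the velocity formulation of the Euler equations tested against the fields $\nabla^\perp\phi$. If $\Omega$ is simply connected, these are all the smooth compactly supported divergence-free fields.

Our second result describes the exceptional time.

\begin{theo}\label{main2}
Let $\alpha\in(0,2]$ and $\theta_0\in\cH$.
\begin{itemize}
\item[(a)] There exists $T_*\in[0,\infty]$ such that all admissible weak solutions with datum $\theta_0$ coincide and satisfy \eqref{cons} on $[0,T_*)$. If $T_*<\infty$, they also coincide at $T_*$, and for each $t_1>T_*$ there are infinitely many of them which differ pairwise at $t_1$ and satisfy \eqref{cons} for all $t\neq T_*$.
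\item[(b)] If $e\in C([0,\infty))$ and $e(0)=\nH{\theta_0}^2<e(t)$ for all $t>0$, then there are infinitely many weak solutions $\theta\in C([0,\infty);\cH)$ with $\theta(0)=\theta_0$ and $\nH{\theta(t)}^2=e(t)$ for all $t\ge0$.
\end{itemize}
\end{theo}

\begin{rema}
We do not know whether the exceptional time actually occurs for some datum. By (a), if \eqref{cons} fails at $T_*$ for the solutions constructed there, then it fails at $T_*$ for every admissible solution. So the construction gives a solution which conserves the Hamiltonian at all times whenever such a solution exists. By (b), strong continuity at all times can always be achieved with an arbitrarily small excess of the Hamiltonian. Outside the class in Theorem \ref{main}(ii), we do not claim that our solutions are vanishing viscosity limits.
\end{rema}

The proof rests on the inequality
\begin{equation}\label{sharp}
|\langle N(\theta),\phi\rangle|\le\frac\alpha4\Vert(\pa_1+i\pa_2)^2\phi\Vert_{L^\infty}\nH{\theta}^2
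\end{equation}
and on the fact that high frequency waves saturate it. The inequality shows that the error by which a vanishing viscosity limit fails to solve \eqref{gSQG} is bounded, in a suitable norm, by the Hamiltonian that it has lost. Saturation shows that such an error can be removed by waves which carry essentially no more Hamiltonian than was lost. The small margin needed to iterate comes from averaging infinitely many restarted limits.

Several ingredients have precedents. Continuity of the nonlinearity in the Hamiltonian norm is known in the absence of boundaries, see Isett and Ma \cite{IM}. Our resolvent formula for the stress is a variant of the stress tensors built from the Caffarelli--Silvestre extension in \cite{Due,Cha}. Our subsolutions are a form of the energy-variational solutions of Eiter and Lasarzik \cite{EL}. Convex combinations and restarts of generalized solutions appear in \cite{BFH,FLY,ELS}. Convex integration with a prescribed energy goes back to De Lellis and Sz\'ekelyhidi \cite{DS}, and it was started from measure-valued solutions in \cite{SW,BM}. Our waves adapt the intermittent jets and temporal correctors of \cite{BV,BCV}. Finally, \cite{Adm} is the closest result to the first assertion of Theorem \ref{main}. We use nothing from that paper, but we claim no priority for the general strategy of reaching admissible solutions by convex integration.

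Section \ref{section:pre} fixes the functional setting and the norm in which errors are measured. Both theorems are proved in Section \ref{section:main}. An approximation lemma and the construction of the waves are deferred to two appendices.

\section{Preliminaries}\label{section:pre}

\subsection{Fractional Laplacian}
Let $-\Delta$ be the self-adjoint operator associated with the form $\int_\Omega|\nabla f|^2$ on $H^1_0(\Omega)$. It has an orthonormal basis of eigenfunctions $w_j$, smooth in $\Omega$, with eigenvalues $0<\lambda_1\le\lambda_2\le\dots\to\infty$. For $s\in\Rr$, the space $D(\Lambda^s)$ is the completion of the finite sums $f=\sum f_jw_j$ for the norm $(\sum\lambda_j^sf_j^2)^{1/2}$, and $\Lambda^sw_j=\lambda_j^{s/2}w_j$. Thus $D(\Lambda)=H^1_0(\Omega)$, $D(\Lambda^{-1})=H^{-1}(\Omega)$ and
\[
L^2(\Omega)\subset\cH\subset H^{-1}(\Omega).
\]
The first embedding is compact, and so is the second if $\alpha<2$. A bounded sequence in $\cH$ converges weakly if and only if it converges in the sense of distributions. H\"older's inequality gives
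\begin{equation}\label{interp}
\nH{f}\le\Vert f\Vert_{L^2}^{1-\alpha/2}\Vert f\Vert_{H^{-1}}^{\alpha/2}.
\end{equation}

On any open set, the kernel $H$ of $e^{t\Delta}$ is symmetric and satisfies (see \cite{Dav})
\begin{equation}\label{heat}
0\le H(x,y,t)\le(4\pi t)^{-1}e^{-|x-y|^2/(4t)}.
\end{equation}
Hence $e^{t\Delta}$ is a positive contraction on each $L^p(\Omega)$, is strongly continuous on $L^1(\Omega)$, and maps $L^1(\Omega)$ to $L^\infty(\Omega)$. In particular $w_j\in L^\infty(\Omega)$. By truncation and mollification, each $\zeta\in H^1_0\cap L^\infty$ is the limit, in $H^1_0$ and almost everywhere, of test functions bounded by $\Vert\zeta\Vert_{L^\infty}$. By duality it follows that the two meanings of $e^{t\Delta}f$ agree for $f\in\cH\cap L^1$, and that $\Vert e^{t\Delta}f\Vert_{L^1}\le\Vert f\Vert_{\cM}$ for $f\in\cH\cap\cM$.

For $f,g\in L^1(\Omega)$ we write $f\prec g$ if
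\[
\int_\Omega(|f|-k)_+\,dx\le\int_\Omega(|g|-k)_+\,dx\qquad\forall k\ge0.
\]
The decreasing rearrangement satisfies $\int_0^sf^*=\min_{k\ge0}\big(ks+\int(|f|-k)_+\big)$. So $f\prec g$ implies $\int_0^sf^*\le\int_0^sg^*$ for all $s$. Consequently $\Vert f\Vert\le\Vert g\Vert$ for every $L^p$ norm, and for the Lorentz norms
\[
\Vert f\Vert_{L^{p,2}}^2=\int_0^\infty\Big(s^{\frac1p-1}\int_0^sf^*\Big)^2\frac{ds}{s},\qquad 1<p<\infty.
\]
Since $|e^{t\Delta}f|\le k+e^{t\Delta}(|f|-k)_+$, we also have $e^{t\Delta}f\prec f$. The compactness argument in the next lemma is that of \cite{CIN}, see also \cite{DLP}.

\begin{lemm}\label{lemm:K}
For $g\in L^1(\Omega)$, the set $\cK_g=\{f\in\cH\cap L^1(\Omega):f\prec g\}$ is convex and closed in $\cH$. If $\alpha<2$ and $g\in L^{p_\alpha,2}(\Omega)$, then $g\in\cH$ and $\cK_g$ is compact in $\cH$.
\end{lemm}

\begin{proof}
The functionals $\int(|f|-k)_+$ are convex and weakly lower semicontinuous on $L^1$, and $\cK_g$ is equi-integrable. The first assertion thus follows from the Dunford--Pettis theorem.

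By \eqref{heat}, the kernel of $\Lambda^{-\alpha/2}=c\int_0^\infty t^{\alpha/4-1}e^{t\Delta}dt$ is bounded by $C|x-y|^{\alpha/2-2}$. O'Neil's inequality \cite{ON}, in the form $L^{4/(4-\alpha),\infty}*L^{p_\alpha,2}\subset L^2$ on $\Rr^2$, gives $\nH f\le C\Vert f\Vert_{L^{p_\alpha,2}}$. If $f\prec g$, then $(|f|-M)_+\prec(|g|-M)_+$. So the distance in $\cH$ from $f$ to its truncation at height $M$ is at most $C\Vert(|g|-M)_+\Vert_{L^{p_\alpha,2}}$, which tends to $0$ as $M\to\infty$. For fixed $M$ the truncations are bounded in $L^2$, hence precompact in $\cH$. Therefore $\cK_g$ is totally bounded.
\end{proof}

\subsection{A dual norm}
We identify $\Rr^2$ with $\Cc$ and set $\db=\pa_1+i\pa_2$. Test functions are real valued, and we write
\[
[\phi]=\frac\alpha4\Vert\db^2\phi\Vert_{L^\infty},\qquad \db^2\phi=\pa_1^2\phi-\pa_2^2\phi+2i\,\pa_1\pa_2\phi .
\]
The Calder\'on--Zygmund, Poincar\'e and Morrey inequalities give, for $\phi\in C_0^\infty(\Omega)$ and $1<q<\infty$,
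\begin{equation}\label{CZ}
\Vert\phi\Vert_{W^{2,q}(\Rr^2)}\le C_q\Vert\db^2\phi\Vert_{L^q}\le C_q'[\phi],\qquad\Vert\phi\Vert_{C^{1,1/2}(\Rr^2)}\le C[\phi].
\end{equation}
Let $Y$ be the space of real distributions $F$ on $\Omega$ for which
\[
\ns F=\sup\{\langle F,\phi\rangle:\phi\in C_0^\infty(\Omega),\ [\phi]\le1\}
\]
is finite. By \eqref{CZ}, $\cH$ and $L^1(\Omega)$ embed continuously in $Y$. For $G\in L^1(\Omega;\Cc)$ define $LG\in Y$ by
\[
\langle LG,\phi\rangle=\frac\alpha4\im\int_\Omega\overline G\,\db^2\phi\,dx .
\]
Then $\ns{LG}\le\Vert G\Vert_{L^1}$, and $LG=\frac\alpha2\pa_1\pa_2G$ when $G$ is real. We write $Y_0=L(L^1(\Omega;\Cc))$. By \eqref{CZ} with $q=2$ and the Riesz representation theorem, every $f\in\cH$ equals $LG$ for some $G\in L^2$. Thus $\cH\subset Y_0$.

The next lemma, proved in the first appendix, says that the bound $\ns{LG}\le\Vert G\Vert_{L^1}$ can be reversed up to a small error.

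\begin{lemm}\label{lemm:norming}
For every $F\in Y_0$ and $\eps>0$ there exists $G\in L^1(\Omega;\Cc)$ such that $\Vert G\Vert_{L^1}\le\ns F$ and $\ns{LG-F}\le\eps$.
\end{lemm}

\section{Proof of Theorems \ref{main} and \ref{main2}}\label{section:main}

\subsection{Stress representation}
Let $\mu$ be the measure on $[0,\infty)$ given by $d\mu=\pi^{-1}\sin(\pi\alpha/2)\,m^{-\alpha/2}dm$ if $\alpha<2$, and $\mu=\delta_0$ if $\alpha=2$. It is finite on bounded sets, and for $y>0$,
\begin{equation}\label{mu}
\int\frac{d\mu(m)}{m+y}=y^{-\alpha/2},\qquad\int\frac{d\mu(m)}{(m+y)^2}=\frac\alpha2\,y^{-1-\alpha/2}.
\end{equation}
For $\theta\in\cH$ we set
\[
\psi_m=(m-\Delta)^{-1}\theta\in H^1_0(\Omega),\qquad U\theta(x,m)=\sqrt{2/\alpha}\;\db\psi_m(x).
\]
Since $\Vert\db\psi_m\Vert_{L^2}^2=\sum\lambda_j(m+\lambda_j)^{-2}\theta_j^2$, the second identity in \eqref{mu} shows that $U$ is an isometry from $\cH$ into $L^2(dx\,d\mu;\Cc)$. Define the symmetric bilinear maps
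\[
Q(\theta,\eta)=\int U\theta\,U\eta\,d\mu\in L^1(\Omega;\Cc),\qquad N(\theta,\eta)=LQ(\theta,\eta)\in Y_0,
\]
with no complex conjugation in $Q$. We write $Q(\theta)=Q(\theta,\theta)$ and $N(\theta)=N(\theta,\theta)$.

\begin{lemm}\label{lemm:rep}
For $\theta,\eta\in\cH$ we have $\ns{N(\theta,\eta)}\le\nH\theta\nH\eta$; in particular \eqref{sharp} holds. If $\theta\in H^1_0(\Omega)$ and $\phi\in C_0^\infty(\Omega)$, then
\begin{equation}\label{rep}
\int_\Omega\theta u\cdot\nabla\phi\,dx=\langle N(\theta),\phi\rangle .
\end{equation}
\end{lemm}

\begin{proof}
The bound is the Cauchy--Schwarz inequality. Both sides of \eqref{rep} are continuous on $H^1_0(\Omega)$, so we may assume that $\theta$ is a finite sum of eigenfunctions. Write $f=\psi_m$, so that $\theta=mf-\Delta f$. We have $\int f\nabla^\perp f\cdot\nabla\phi=0$ and $\nabla^\perp f\cdot\nabla\phi=-\nabla^\perp\phi\cdot\nabla f$. Since $\nabla^\perp\phi$ is divergence-free, integration by parts gives
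\begin{align*}
\int_\Omega\theta\,\nabla^\perp f\cdot\nabla\phi\,dx&=\int_\Omega\Delta f\,\nabla^\perp\phi\cdot\nabla f\,dx\\
&=\int_\Omega\Big(\big((\pa_1f)^2-(\pa_2f)^2\big)\pa_1\pa_2\phi-\pa_1f\,\pa_2f\,(\pa_1^2\phi-\pa_2^2\phi)\Big)dx\\
&=\frac12\im\int_\Omega\overline{(\db f)^2}\,\db^2\phi\,dx .
\end{align*}
By \eqref{mu}, $\psi=\int\psi_m\,d\mu$. Integrating against $\mu$ yields \eqref{rep}.
\end{proof}

Our perturbations will have size one in $\cH$, and will be small in an auxiliary norm. If $\alpha<2$, we fix $p\in[1,p_\alpha)$ and set $\Vert v\Vert_X=\Vert v\Vert_{L^p}$. If $\alpha=2$, we set $\Vert v\Vert_X=\Vert Uv\Vert_{L^1(\Omega)}=\Vert\nabla\Lambda^{-2}v\Vert_{L^1}$. In both cases \eqref{CZ} gives $\ns v\le C\Vert v\Vert_X$. Such perturbations hardly interact with a given background.

\begin{lemm}\label{lemm:cross}
Let $\mathcal C\subset\cH$ be compact and $R,\eps>0$. There exists $\eps'>0$ such that
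\[
|(\theta,v)_\cH|+\ns{N(\theta,v)}\le\eps
\]
for all $\theta\in\mathcal C$ and all $v\in L^2(\Omega)$ with $\nH v\le R$ and $\Vert v\Vert_X\le\eps'$.
\end{lemm}

\begin{proof}
The left-hand side is at most $2\iint|U\theta||Uv|\,dx\,d\mu$, and weak convergence is uniform on compact sets. So it is enough to show that $|Uv_n|\rightharpoonup0$ in $L^2(dx\,d\mu)$ whenever $\nH{v_n}\le R$ and $\Vert v_n\Vert_X\to0$. As $Uv_n$ is bounded in that space, it suffices that $Uv_n\to0$ in $L^1(\Omega\times[0,M];dx\,d\mu)$ for each $M$. For $\alpha=2$ this is the assumption. For $\alpha<2$ we have $v_n\rightharpoonup0$ in $\cH$, hence
\[
\sup_m\Vert Uv_n(\cdot,m)\Vert_{L^2}\le C\Vert v_n\Vert_{H^{-1}}\to0 .\qedhere
\]
\end{proof}

\subsection{Viscosity approximations}
From now on, $\cK$ denotes one of the sets
\begin{equation}\label{Ks}
\cH,\qquad\cK_g\quad(g\in L^1(\Omega)),\qquad\{f\in\cH:\Vert f\Vert_\cM\le A\}\quad(A\ge0).
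\end{equation}
Each of them is convex, is closed in $\cH$, contains $0$, and is invariant under $e^{t\Delta}$.

\begin{lemm}\label{lemm:visc}
Let $\theta_0\in\cK$. For every $\nu>0$ there exists a weakly continuous $\theta^\nu:[0,\infty)\to\cK$ with $\theta^\nu(0)=e^{\nu\Delta}\theta_0$ such that
\begin{equation}\label{visc}
\langle\theta^\nu(t)-\theta^\nu(s),\phi\rangle=\int_s^t\big(\langle N(\theta^\nu),\phi\rangle+\nu\langle\theta^\nu,\Delta\phi\rangle\big)d\tau
\end{equation}
for all $s<t$ and $\phi\in C_0^\infty(\Omega)$. Moreover, for every $t\ge0$,
\begin{equation}\label{visc:H}
\nH{\theta^\nu(t)}\le\nH{\theta_0},\qquad\lim_{\nu\to0}\nH{\theta^\nu(t)}=\nH{\theta_0}.
\end{equation}
\end{lemm}

\begin{proof}
1. Set $f_0=e^{\nu\Delta}\theta_0\in L^2(\Omega)$. Let $P_n$ be the projection onto the span of $w_1,\dots,w_n$, which is defined on $L^1(\Omega)$. Consider the ODE
\[
\pa_t\theta_n+P_n(u_n\cdot\nabla\theta_n)=\nu\Delta\theta_n,\qquad\theta_n(0)=P_nf_0,
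\]
with $u_n=\nabla^\perp\psi_n$ and $\psi_n=\Lambda^{-\alpha}\theta_n$. By density,
\begin{equation}\label{jac}
\int_\Omega\nabla^\perp f\cdot\nabla g\,dx=0\qquad\forall f,g\in H^1_0(\Omega).
\end{equation}
Since $\theta_n^2,\psi_n^2\in H^1_0(\Omega)$, the nonlinear term is orthogonal to both $\theta_n$ and $\psi_n$. So $\theta_n$ is global and
\begin{align*}
\Vert\theta_n(t)\Vert_{L^2}^2+2\nu\int_0^t\Vert\nabla\theta_n\Vert_{L^2}^2\,d\tau&=\Vert P_nf_0\Vert_{L^2}^2,\\
\nH{\theta_n(t)}^2+2\nu\int_0^t\Vert\Lambda^{1-\alpha/2}\theta_n\Vert_{L^2}^2\,d\tau&=\nH{P_nf_0}^2 .
\end{align*}
We interpolate the second dissipation term between $L^2$ and $H^1_0$ and use the first identity. This gives
\begin{equation}\label{Hloss}
0\le\nH{P_nf_0}^2-\nH{\theta_n(t)}^2\le2(\nu t)^{\alpha/2}\Vert f_0\Vert_{L^2}^2 .
\end{equation}

With $\gamma=\min(\alpha,1)$ we have $\Vert u_n\Vert_{L^2}\le C\Vert\theta_n\Vert_{L^2}^\gamma\Vert\nabla\theta_n\Vert_{L^2}^{1-\gamma}$. So $u_n\cdot\nabla\theta_n$ is bounded in $L^{2/(2-\gamma)}_tL^1_x$, and each coefficient of $\theta_n$ is equicontinuous in time. Along a subsequence, $\theta_n(t)\to\theta(t)$ weakly in $L^2$ and strongly in $\cH$, locally uniformly in $t$. Also $\nabla\theta_n\rightharpoonup\nabla\theta$ and, by interpolation, $u_n\to u$ in $L^2(\Omega\times(0,T))$ for every $T$. Thus $f:=u\cdot\nabla\theta\in L^1(\Omega\times(0,T))$, and the coefficients of $\theta$ satisfy $\dot\theta_j+\nu\lambda_j\theta_j=-\int fw_j$.

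We take $\theta^\nu=\theta$. Then \eqref{visc:H} follows from \eqref{Hloss}, because $\nH{f_0}\uparrow\nH{\theta_0}$ as $\nu\to0$ and, by dominated convergence,
\[
\nu^{\alpha/2}\Vert f_0\Vert_{L^2}^2=\sum_j(\nu\lambda_j)^{\alpha/2}e^{-2\nu\lambda_j}\,\lambda_j^{-\alpha/2}(\theta_0)_j^2\to0 .
\]

2. For $\eps>0$, the function $\theta_\eps=e^{\eps\Delta}\theta$ satisfies
\[
\pa_t\theta_\eps=\nu\Delta\theta_\eps-e^{\eps\Delta}f\quad\text{in }L^1(0,T;L^2(\Omega)),
\]
and $e^{\eps\Delta}f\to f$ in $L^1(\Omega\times(0,T))$ as $\eps\to0$. Testing with $\phi$, letting $\eps\to0$, and using \eqref{jac} and \eqref{rep}, we obtain \eqref{visc}.

Next let $\beta\in C^2(\Rr)$ be convex, with $\beta(0)=\beta'(0)=0$ and with $\beta',\beta''$ bounded. We test with $\beta'(\theta_\eps)\in H^1_0\cap L^\infty$, discard the viscous term, which is nonpositive, and let $\eps\to0$. The result is
\[
\int_\Omega\beta(\theta(t))\,dx-\int_\Omega\beta(f_0)\,dx\le-\int_0^t\int_\Omega\nabla^\perp\psi\cdot\nabla\beta(\theta)\,dx\,d\tau=0,
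\]
by \eqref{jac}. Each function $(|\cdot|-k)_+$ is a uniform limit of such $\beta$, so $\theta(t)\prec f_0$. Since $f_0\in\cK$, this implies $\theta(t)\in\cK$ for each of the sets \eqref{Ks}.
\end{proof}

\subsection{Vanishing viscosity}
If $[\phi]\le1$, then by Lemma \ref{lemm:rep} the quadratic form
\[
q_\phi(\theta)=\nH\theta^2-\langle N(\theta),\phi\rangle
\]
is continuous and nonnegative on $\cH$. It is therefore convex and weakly lower semicontinuous.

Let $h:[T,\infty)\to[0,\infty)$ be continuous and nonincreasing. A weakly continuous $\theta:[T,\infty)\to\cH$ is a \emph{subsolution with energy $h$} if
\begin{equation}\label{sub}
\langle\theta(t)-\theta(s),\phi\rangle+\int_s^tq_\phi(\theta)\,d\tau\le\int_s^th\,d\tau
\end{equation}
whenever $T\le s<t$ and $[\phi]\le1$. Formally, this says that $\ns{\pa_t\theta-N(\theta)}\le h-\nH\theta^2$. The following properties follow directly from the definition.
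\begin{itemize}
\item[(S1)] We have $\nH{\theta(t)}^2\le h(t)$ for all $t$ (take $\phi=0$), and $\ns{\theta(t)-\theta(s)}\le h(T)|t-s|$ (use $q_\phi\ge0$).
\item[(S2)] A weak solution with $\nH\theta^2\le h$ is a subsolution. A subsolution with $\nH\theta^2=h$ a.e.\ on an interval satisfies \eqref{weak} on the closure of that interval (use $\pm\phi$).
\item[(S3)] If $\theta_k$ are subsolutions with uniformly bounded energies $h_k$, and $c_k\ge0$ with $\sum c_k=1$, then $\sum c_k\theta_k$ is a subsolution with energy $\sum c_kh_k$ (use the convexity of $q_\phi$).
\end{itemize}

\begin{lemm}\label{lemm:limit}
Let $\theta_0\in\cK$. Along a sequence $\nu\to0$ we have $\theta^\nu(t)\rightharpoonup\theta(t)$ in $\cH$ for all $t\ge0$, where $\theta$ is a $\cK$-valued subsolution with constant energy $\nH{\theta_0}^2$ and $\theta(0)=\theta_0$.
\end{lemm}

\begin{proof}
By \eqref{visc} and \eqref{visc:H}, for each $\phi$ the functions $\langle\theta^\nu,\phi\rangle$, $\nu\le1$, are bounded and uniformly Lipschitz. The Arzel\`a--Ascoli theorem and a diagonal argument give a weakly continuous limit. It takes values in the weakly closed set $\cK$. If $[\phi]\le1$, then
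\[
\langle\theta^\nu(t)-\theta^\nu(s),\phi\rangle+\int_s^tq_\phi(\theta^\nu)\,d\tau\le(t-s)\big(\nH{\theta_0}^2+C_\phi\nu\nH{\theta_0}\big).
\]
Weak lower semicontinuity and Fatou's lemma give \eqref{sub}.
\end{proof}

Fix $\theta_0\in\cK$ and put $E=\nH{\theta_0}^2$. Let $\cS$ be the set of $\cK$-valued subsolutions on $[0,\infty)$ with constant energy $E$ and datum $\theta_0$. We have just seen that $\cS\neq\emptyset$. Define
\begin{equation}\label{Tstar}
T_*=\inf\{t\ge0:\ \nH{\theta(t)}^2<E\ \text{ for some }\theta\in\cS\}\in[0,\infty].
\end{equation}
On $[0,T_*)$, every element of $\cS$ satisfies \eqref{cons}, and hence is a weak solution by (S2). After $T_*$ the energy can be lowered strictly.

\begin{lemm}\label{lemm:gap}
If $T_*<\infty$, there exists $\theta\in\cS$ which is a subsolution with an energy $h\le E$ such that $h(t)<E$ for all $t>T_*$.
\end{lemm}

\begin{proof}
Choose times $t_k\ge T_*$ with $t_k\to T_*$, and $\theta_k\in\cS$ with $\delta_k:=E-\nH{\theta_k(t_k)}^2>0$. On $[t_k,\infty)$ we replace $\theta_k$ by the subsolution which Lemma \ref{lemm:limit} provides for the datum $\theta_k(t_k)\in\cK$. It has energy $E-\delta_k$. Since \eqref{sub} is additive over time intervals, the new $\theta_k$ is a $\cK$-valued subsolution on $[0,\infty)$ with energy
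\[
h_k(t)=E-\min\{\delta_k,(t-t_k)_+\}.
\]
By (S3), $\theta=\sum_{k\ge1}2^{-k}\theta_k$ is a $\cK$-valued subsolution with energy $h=\sum_{k\ge1}2^{-k}h_k$. If $t>T_*$, then $t>t_k$ for some $k$, and so $h(t)<E$.
\end{proof}

\subsection{Convex integration}
Let $J=(T,\infty)$ and $e\in C(J)$. For $\theta\in C^1(J;\cH)$ we define the \emph{error} and the \emph{deficit} by
\[
F=\pa_t\theta-N(\theta),\qquad d=e-\nH\theta^2 .
\]
The error is continuous in $Y$ and takes values in $Y_0$. We say that $\theta$ is \emph{strict} if $\ns{F(t)}<d(t)$ for all $t\in J$.

\begin{lemm}\label{lemm:strict}
Let $\theta$ be a $\cK$-valued subsolution on $[T,\infty)$ with energy $h$, and suppose that $e>h$ on $J$. There exist a strict $\bar\theta\in C^1(J;\cH)$ and a continuous $\sigma:J\to(0,1)$ such that $\bar\theta(t)\in(1-\sigma(t))\cK$ for all $t\in J$, and
\[
\sigma(t)\to0,\qquad\bar\theta(t)\rightharpoonup\theta(T)\qquad\text{as }t\downarrow T.
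\]
\end{lemm}

\begin{proof}
Let $g>0$ be continuous on $J$ with $\int_Jg<1$, and put $\sigma(t)=\int_T^tg$. Take $0\le\rho\in C_0^\infty(0,1)$ with integral one, and define
\[
\tilde\theta(t)=\int_0^1\rho(s)\,\theta(t+s\sigma(t))\,ds,\qquad\bar\theta=(1-\sigma)\tilde\theta .
\]
The change of variables $\tau=t+s\sigma(t)$ shows that $\tilde\theta\in C^1(J;\cH)$. Moreover $\tilde\theta(t)\in\cK$, and $\tilde\theta(t)\rightharpoonup\theta(T)$ as $t\downarrow T$.

Let $[\phi]\le1$. By (S1) and \eqref{sub}, the function $f=\langle\theta,\phi\rangle$ is Lipschitz, with $|f'|\le h(T)$ and $f'+q_\phi(\theta)\le h$ almost everywhere. We have
\[
\langle\pa_t\tilde\theta(t),\phi\rangle=\int_0^1\rho(s)\,(1+sg(t))\,f'(t+s\sigma(t))\,ds .
\]
Since $q_\phi$ is convex and $h$ is nonincreasing, it follows that $\langle\pa_t\tilde\theta,\phi\rangle+q_\phi(\tilde\theta)\le h+h(T)g$. Using $(1-\sigma)^2q_\phi\le(1-\sigma)q_\phi$, we deduce
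\[
\langle\pa_t\bar\theta,\phi\rangle+q_\phi(\bar\theta)\le(1-\sigma)\big(h+h(T)g\big)+g\ns{\tilde\theta}\le h+Cg,
\]
where $C$ does not depend on $g$ or $\phi$. The supremum over $\phi$ of the left-hand side is $\ns{\pa_t\bar\theta-N(\bar\theta)}+\nH{\bar\theta}^2$. It remains to choose $g$ so that $Cg<e-h$ on $J$.
\end{proof}

We call a pair $(F,d)\in Y\times[0,\infty)$ \emph{attainable} if for every $\eps>0$ there exists $v\in C^1([0,1];L^2(\Omega))$ such that
\begin{equation}\label{attain}
\Vert v\Vert_X+\big|\nH v^2-d\big|+\ns{N(v)-\pa_tv-F}\le\eps\qquad\text{on }[0,1].
\end{equation}
The following proposition, proved in the second appendix, expresses the saturation of \eqref{sharp}.

\begin{prop}\label{prop:wave}
Let $b\in C_0^\infty(\Omega)$ be real and let $\xi\in\Cc$ with $|\xi|=1$. Then the pair $\big(L(\xi^2b^2),\int_\Omega b^2\,dx\big)$ is attainable.
\end{prop}

\begin{lemm}\label{lemm:attain}
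If $F\in Y_0$ and $\ns F\le d$, then $(F,d)$ is attainable.
\end{lemm}

\begin{proof}
The set of attainable pairs is closed in $Y\times\Rr$. It is also stable under addition. Indeed, choose $v_1$ for the first pair. Its range is compact in $\cH$. If $v_2$ satisfies \eqref{attain} for the second pair with a much smaller $\eps$, then $(v_1,v_2)_\cH$ and $N(v_1,v_2)$ are small by Lemma \ref{lemm:cross}. So $v_1+v_2$ serves for the sum.

Finite sums $\sum\xi_j^2b_j^2$, where the $b_j$ have disjoint supports, are dense in $L^1(\Omega;\Cc)$. Hence $(LG,\Vert G\Vert_{L^1})$ is attainable for every $G\in L^1(\Omega;\Cc)$. Adding the pairs which correspond to $G$ and $-G$, we see that $(0,d')$ is attainable for every $d'\ge0$. Thus $(LG,d)$ is attainable whenever $\Vert G\Vert_{L^1}\le d$. We conclude by Lemma \ref{lemm:norming} and closedness.
\end{proof}

\begin{lemm}\label{lemm:step}
Let $\theta$ be strict, with deficit $d$. Let $I_0\subset I\subset J$ be compact intervals, with $I_0$ in the interior of $I$, and let $\eps>0$. There exists $v\in C^1(J;L^2(\Omega))$, vanishing outside $I$, such that
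\[
\Vert v\Vert_X\le\eps,\qquad\nH v^2\le d\qquad\text{on }J,
\]
and such that $\theta+v$ is strict, with deficit at most $\frac34d$ on $I_0$.
\end{lemm}

\begin{proof}
Let $F$ be the error of $\theta$, and let $\eps_0\in(0,\eps]$ be chosen below. Take nonnegative $\chi_1,\dots,\chi_n\in C_0^\infty(\operatorname{int}I)$ such that $\chi:=\sum\chi_i^2$ satisfies $\chi\le\frac12$ on $J$ and $\chi=\frac12$ on $I_0$. We can arrange that each support has diameter at most one and contains a point $t_i$ with
\[
\ns{F(t)-F(t_i)}+|d(t)-d(t_i)|\le\eps_0\qquad\forall t\in\supp\chi_i .
\]
By Lemma \ref{lemm:attain}, the pair $(F(t_i),d(t_i))$ is attainable. Let $v_i$ satisfy \eqref{attain} for this pair with accuracy $\eps_i\le1$, and set
\[
z_i(t)=\chi_i(t)\,v_i(\tau_i(t)),\qquad\tau_i(t)=\int_T^t\chi_i\in[0,1].
\]
Because $N$ is quadratic,
\[
N(z_i)-\pa_tz_i=\chi_i^2\,\big(N(v_i)-\pa_tv_i\big)\circ\tau_i-\chi_i'\,v_i\circ\tau_i ,
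\]
and $\ns{v_i}\le C\eps_i$. We choose $\eps_1,\dots,\eps_n$ one after the other. By Lemma \ref{lemm:cross}, they can be taken so small that, on $I$,
\begin{gather*}
\Vert z_i\Vert_X+\big|\nH{z_i}^2-\chi_i^2d(t_i)\big|+\ns{N(z_i)-\pa_tz_i-\chi_i^2F(t_i)}\le\eps_0/n,\\
|(y,z_i)_\cH|+\ns{N(y,z_i)}\le\eps_0/n\qquad\text{for }y=\theta\text{ and for }y=z_1+\dots+z_{i-1}.
\end{gather*}

Put $v=\sum z_i$, so that $\Vert v\Vert_X\le\eps$. Let $\tilde F$ and $\tilde d$ be the error and the deficit of $\theta+v$. Outside $I$ they equal $F$ and $d$. On $I$, expanding the quadratic terms gives
\[
\ns{\tilde F-(1-\chi)F}+|\tilde d-(1-\chi)d|+\big|\nH v^2-\chi d\big|\le C_0\eps_0,
\]
where $C_0$ is an absolute constant. We choose $\eps_0$ with $4C_0\eps_0\le\min_I(d-\ns F)$. Then $\tilde d-\ns{\tilde F}\ge\frac14(d-\ns F)>0$ and $\nH v^2\le\frac34d$ on $I$, while $\tilde d\le\frac34d$ on $I_0$.
\end{proof}

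\begin{prop}\label{prop:ci}
Let $\theta$, $e$, $\bar\theta$ and $\sigma$ be as in Lemma \ref{lemm:strict}, and suppose that $e$ is bounded near $T$. For every $c>0$ there exists a weakly continuous $\theta^c:[T,\infty)\to\cH$ which satisfies \eqref{weak} on $[T,\infty)$, with $\theta^c(T)=\theta(T)$ and
\begin{equation}\label{ci}
\nH{\theta^c(t)}^2=e(t),\qquad\Vert\theta^c(t)-\bar\theta(t)\Vert_X\le c\,\sigma(t)\qquad\forall t>T .
\end{equation}
For each $t_1>T$, the set $\{\theta^c(t_1):c>0\}$ is infinite.
\end{prop}

\begin{proof}
Exhaust $J$ by compact intervals $I_k$, $k\ge1$, each lying in the interior of the next. Set $\theta_1=\bar\theta$ and $\theta_{k+1}=\theta_k+v_k$, where $v_k$ is given by Lemma \ref{lemm:step} for $\theta_k$, the intervals $I_k\subset I_{k+1}$, and $\eps=2^{-k}c\min_{I_{k+1}}\sigma$. Let $F_k$ and $d_k$ be the error and the deficit of $\theta_k$. On $I_j$ we have, for $k\ge j$,
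\[
\ns{F_k}\le d_k,\qquad\nH{v_k}^2\le d_k,\qquad0<d_k\le(3/4)^{k-j}d_j .
\]
So $\theta_k$ converges in $\cH$, locally uniformly on $J$, to some $\theta^c\in C(J;\cH)$. Since $N:\cH\to Y$ is continuous, $\theta^c$ satisfies \eqref{weak} on $J$. Also \eqref{ci} holds, because $d_k\to0$ and $\Vert v_k(t)\Vert_X\le2^{-k}c\,\sigma(t)$.

As $t\downarrow T$, the function $\theta^c(t)$ stays bounded in $\cH$, and $\ns{\theta^c(t)-\bar\theta(t)}\to0$. Hence $\theta^c(t)\rightharpoonup\theta(T)$, and \eqref{weak} extends to $s=T$. Finally, $\Vert\theta^c(t_1)-\bar\theta(t_1)\Vert_X\to0$ as $c\to0$, while $\theta^c(t_1)\ne\bar\theta(t_1)$ because $\nH{\bar\theta(t_1)}^2<e(t_1)$. This proves the last assertion.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\theta_0\ne0$. Let $\cK$ be one of the sets \eqref{Ks} containing $\theta_0$, for instance $\cK=\cH$, and define $T_*$ by \eqref{Tstar}. If $T_*=\infty$, any element of $\cS$ is a $\cK$-valued weak solution which satisfies \eqref{cons} for all $t$.

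If $T_*<\infty$, take $\theta$ and $h$ from Lemma \ref{lemm:gap}, and apply Proposition \ref{prop:ci} with $T=T_*$ and $e\equiv E$. The function equal to $\theta$ on $[0,T_*]$ and to $\theta^c$ on $[T_*,\infty)$ is a weak solution. It satisfies \eqref{cons} for $t\ne T_*$, and it is admissible because $\nH{\theta(T_*)}^2\le E$. An admissible solution is strongly continuous at every time at which \eqref{cons} holds, by weak continuity and the Hilbert structure of $\cH$. This proves the first assertion.

For (ii), take $\cK=\cK_{\theta_0}$, which is compact by Lemma \ref{lemm:K}. The convergence in Lemma \ref{lemm:limit} is then strong for each $t$. By \eqref{visc:H}, the limit satisfies \eqref{cons} for all $t$, so it is a weak solution by (S2). Since $\theta(t)\prec\theta_0$, it obeys \eqref{Lp} for all $p$.

For (i), the case $p\ge p_\alpha$ is contained in (ii), as $L^p(\Omega)\subset L^{p_\alpha,2}(\Omega)$. If $1\le p<p_\alpha$, we run the construction above with $\cK=\cK_{\theta_0}$, $X=L^p$ and $c=\Vert\theta_0\Vert_{L^p}$. For $t\le T_*$ the solution lies in $\cK$, so \eqref{Lp} holds. For $t>T_*$, Lemma \ref{lemm:strict} and \eqref{ci} give
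\[
\Vert\theta^c(t)\Vert_{L^p}\le(1-\sigma(t))\Vert\theta_0\Vert_{L^p}+c\,\sigma(t)=\Vert\theta_0\Vert_{L^p}.
\]
For a measure the argument is the same, with $X=L^1$, with the third set in \eqref{Ks}, and with $A=c=\Vert\theta_0\Vert_\cM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $\cK=\cH$. By (S2), every admissible solution with datum $\theta_0$ belongs to $\cS$. If $\theta_1,\theta_2\in\cS$, then $\frac12(\theta_1+\theta_2)\in\cS$ by (S3). For $t<T_*$ these three functions have the same norm, so $\theta_1(t)=\theta_2(t)$ by the parallelogram law. If $T_*<\infty$, equality at $T_*$ follows from weak continuity. The solutions built above from the family $\theta^c$ give the rest of (a).

For (b), apply Proposition \ref{prop:ci} with $T=0$, $h\equiv E$ and any $\theta\in\cS$. The resulting solutions are weakly continuous and have a continuous norm, so they are strongly continuous.
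\end{proof}

\appendix

\section{Proof of Lemma \ref{lemm:norming}}

The argument is a variant of Meyers--Serrin smoothing. Write $F=LG_0$ with $G_0\in L^1$. The map $\phi\mapsto\frac\alpha4\db^2\phi$ embeds $(C_0^\infty(\Omega),[\,\cdot\,])$ isometrically in the real Banach space $C_0(\Omega;\Cc)$. By the Hahn--Banach and Riesz theorems, there is a complex measure $\Gamma$ on $\Omega$ with
\[
|\Gamma|(\Omega)\le\ns F,\qquad L\Gamma=F,
\]
where $L$ is extended to measures by the same formula. The measure $\tau=\Gamma-G_0\,dx$ satisfies $L\tau=0$.

Let $(\chi_j)_{j\ge1}\subset C_0^\infty(\Omega)$ be a locally finite partition of unity with $\chi_j\ge0$. Let $\rho_j$ be even nonnegative mollifiers of radii $r_j<\operatorname{dist}(\supp\chi_j,\pa\Omega)$, and put
\[
G=\sum_j\rho_j*(\chi_j\Gamma).
\]
The series converges in $L^1$, with $\Vert G\Vert_{L^1}\le|\Gamma|(\Omega)\le\ns F$. Moreover,
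\[
G-G_0=\sum_j\big(\rho_j*(\chi_jG_0)-\chi_jG_0\big)+\sum_j\rho_j*(\chi_j\tau).
\]
The first sum has $L^1$ norm at most $\eps/2$ if the $r_j$ are small enough.

For the second sum, let $[\phi]\le1$ and $\zeta_j=\rho_j*\phi-\phi$. Since $\sum_jL(\chi_j\tau)=L\tau=0$,
\[
\Big\langle L\sum_j\rho_j*(\chi_j\tau),\phi\Big\rangle=\frac\alpha4\sum_j\im\int_\Omega\chi_j\,\db^2\zeta_j\,d\overline\tau .
\]
Now
\[
\chi_j\db^2\zeta_j=\db^2(\chi_j\zeta_j)-2\,\db\chi_j\,\db\zeta_j-\zeta_j\db^2\chi_j .
\]
The first term on the right contributes nothing, because $\chi_j\zeta_j$ is a test function and $L\tau=0$. By \eqref{CZ}, $\Vert\zeta_j\Vert_{C^1}\le Cr_j^{1/2}$. So the $j$th summand is bounded by $C_jr_j^{1/2}$, where $C_j$ does not depend on $\phi$ or $r_j$. Choosing the $r_j$ so that also $\sum C_jr_j^{1/2}\le\eps/2$, we obtain $\ns{LG-F}\le\eps$. \qed

\section{Proof of Proposition \ref{prop:wave}}

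Rotating the coordinates so that $\xi$ becomes the first basis vector replaces $\db$ by $\overline\xi\,\db$. This leaves $N$ and all the norms unchanged, and turns $L(\xi^2b^2)$ into $L(b^2)$. We therefore assume that $\xi=1$.

\medskip
\noindent\emph{1. Definition of the wave.}
Set $\delta=\frac2p-1-\frac\alpha2$ if $\alpha<2$, and $\delta=\frac12$ if $\alpha=2$. Then $\delta\in(0,1)$, since $1\le p<p_\alpha$ in the first case. We use two free parameters, a large $\kappa\ge1$ and a small $r\in(0,1)$, and we put
\[
\lambda=r^{-1-\delta},\qquad\omega=r^{-2+\frac\alpha2-\frac\delta2}.
\]
Fix $P\in C_0^\infty(0,1)$ with $\int P^2=1$. Let $P_r$ be the $1$-periodic function equal to $r^{-1/2}P(\cdot/r)$ on $[0,1]$. The function $\Pi_r(y)=\int_0^y(P_r^2-1)$ is periodic, and $|\Pi_r|\le1$. Define
\begin{align*}
a&=b(x)\,P_r(\kappa x_1-\omega t)\,P_r(\kappa x_2),&V&=\sqrt2\,\lambda^{\alpha/2}a\cos(\lambda x_1),\\
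B&=-\omega^{-1}b(x)^2\,\Pi_r(\kappa x_1-\omega t)\,P_r^2(\kappa x_2),&Z&=LB=\tfrac\alpha2\pa_1\pa_2B,
\end{align*}
and $v=V+Z$. These functions are smooth and compactly supported in $\Omega$. Since $\pa_tB=a^2-b^2P_r^2(\kappa x_2)$, we have
\begin{equation}\label{decomp}
N(v)-\pa_tv-L(b^2)=\big(N(v)-N(V)\big)+L\big(Q(V)-a^2\big)-\pa_tV+L\big(b^2(P_r^2(\kappa x_2)-1)\big).
\end{equation}

All estimates below are uniform in $t$. Constants denoted by $C$ may depend on $\kappa$ but not on $r$, while $C_b$ depends on neither. The support of $a(\cdot,t)$ has measure at most $Cr^2$. Hence, for $j\ge0$ and $1\le q<\infty$,
\begin{equation}\label{amp}
\Vert\nabla^ja\Vert_{L^q}\le Cr^{-j-1+\frac2q},\qquad\Vert\nabla^j(a^2)\Vert_{L^q}+\omega^{-1}\Vert\nabla^j\pa_ta\Vert_{L^q}\le Cr^{-j-2+\frac2q}.
\end{equation}

We also need an oscillatory estimate. Suppose that $f\in C_0^\infty(\Omega)$ satisfies $\Vert\pa_1^jf\Vert_{L^q}\le C_jMr^{-j}$ for all $j\ge0$. Then, for $k,\ell\in\{1,2\}$ and $\zeta\in C_0^\infty(\Omega)$,
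\begin{equation}\label{osc}
\Big|\int_\Omega f\,e^{i\ell\lambda x_1}\zeta\,dx\Big|\le CM\lambda^{-k}\Vert\zeta\Vert_{W^{k,q'}},\qquad\frac1q+\frac1{q'}=1.
\end{equation}
To see this, fix $n$ with $\delta n\ge k(1+\delta)$ and integrate by parts repeatedly in $x_1$. We stop in each term as soon as $k$ derivatives have fallen on $\zeta$, or $n$ derivatives have fallen on $f$. Each derivative on $\zeta$ brings a factor $\lambda^{-1}$, and each derivative on $f$ brings a factor $(\lambda r)^{-1}=r^\delta\le1$. Since $r^{\delta n}\le\lambda^{-k}$, we obtain \eqref{osc}.

\medskip
\noindent\emph{2. The stress of $V$.}
Let
\[
R=(\Delta+\lambda^2)V=\sqrt2\,\lambda^{\alpha/2}\big(\Delta a\cos(\lambda x_1)-2\lambda\,\pa_1a\sin(\lambda x_1)\big).
\]
By \eqref{amp} and \eqref{osc}, with $q=2$ and $M=\lambda^{1+\alpha/2}/r$, we have $\Vert R\Vert_{L^2}\le CM$ and $\Vert R\Vert_{H^{-1}}\le CM/\lambda$. So $\nH R\le C\lambda/r$ by \eqref{interp}. Since $V$ is compactly supported and $(m-\Delta)V=(m+\lambda^2)V-R$,
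\[
UV=\sqrt{2/\alpha}\,\frac{\db V}{m+\lambda^2}+\frac{UR}{m+\lambda^2}.
\]
The last term has norm at most $\lambda^{-2}\nH R\le Cr^\delta$ in $L^2(dx\,d\mu)$. By \eqref{mu}, the function
\[
k_\lambda(m)=\sqrt{2/\alpha}\,\frac{\lambda^{1+\alpha/2}}{m+\lambda^2}
\]
satisfies $\int k_\lambda^2\,d\mu=1$. Using also $\lambda^{-1}\Vert\nabla a\Vert_{L^2}\le Cr^\delta$, we find
\begin{equation}\label{UV}
\big\Vert UV+\sqrt2\,k_\lambda(m)\,a\sin(\lambda x_1)\big\Vert_{L^2(dx\,d\mu)}\le Cr^\delta .
\end{equation}
As $\Vert a\Vert_{L^2}\le C$, it follows that
\begin{equation}\label{QV}
\big\Vert Q(V)-a^2+a^2\cos(2\lambda x_1)\big\Vert_{L^1}\le Cr^\delta,\qquad\Big|\nH V^2-\int_\Omega a^2\,dx\Big|\le Cr^\delta .
\end{equation}
In the second bound we used $|\int a^2\cos(2\lambda x_1)|\le\lambda^{-1}\Vert\pa_1(a^2)\Vert_{L^1}\le Cr^\delta$.

\medskip
\noindent\emph{3. Oscillating terms.}
Define $q>1$ by $2-\frac2q=\frac\delta4$, and let $[\phi]\le1$. The function $a^2\cos(2\lambda x_1)$ oscillates in $x_1$ only, so we first integrate by parts in $x_2$. Then \eqref{osc} with $k=1$, \eqref{amp} and \eqref{CZ} give
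\[
\Big|\int a^2\cos(2\lambda x_1)\,\pa_1\pa_2\phi\Big|=\Big|\int\pa_2(a^2)\cos(2\lambda x_1)\,\pa_1\phi\Big|\le C\lambda^{-1}r^{-1-\frac\delta4}=Cr^{\frac{3\delta}4}.
\]
Together with \eqref{QV}, this yields
\begin{equation}\label{e1}
\ns{L(Q(V)-a^2)}\le Cr^{3\delta/4}.
\end{equation}
Next, \eqref{osc} with $k=2$ and $f=\pa_ta$ gives
\begin{equation}\label{e2}
\ns{\pa_tV}\le C\lambda^{\frac\alpha2-2}\,\omega\,r^{-\frac\delta4}=Cr^{\frac{(3-\alpha)\delta}2-\frac\delta4}\le Cr^{\delta/4}.
\end{equation}

We have $P_r^2(\kappa x_2)-1=\kappa^{-1}\pa_2\big(\Pi_r(\kappa x_2)\big)$. Integrating by parts in $x_1$ and then in $x_2$,
\[
\int b^2\big(P_r^2(\kappa x_2)-1\big)\pa_1\pa_2\phi\,dx=\frac1\kappa\int\Pi_r(\kappa x_2)\,\pa_2\big(\pa_1(b^2)\,\pa_2\phi\big)\,dx .
\]
Similarly, we may write
\[
a^2-b^2=\frac{b^2}{\kappa}\Big(P_r^2(\kappa x_2)\,\pa_1\big(\Pi_r(\kappa x_1-\omega t)\big)+\pa_2\big(\Pi_r(\kappa x_2)\big)\Big)
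\]
and integrate by parts once. Since $|\Pi_r|\le1$, and $\int_{\supp b}P_r^2(\kappa x_2)\,dx\le C_b$, we obtain
\begin{equation}\label{e3}
\ns{L\big(b^2(P_r^2(\kappa x_2)-1)\big)}+\Big|\int_\Omega(a^2-b^2)\,dx\Big|\le\frac{C_b}\kappa .
\end{equation}

\medskip
\noindent\emph{4. The corrector.}
From $\Pi_r'=P_r^2-1$ we get, for $j=0,1$ and $1\le s<\infty$,
\[
\Vert\pa_2^j\pa_1B\Vert_{L^s}\le C\omega^{-1}r^{-j-2+\frac2s}.
\]
Thus $\Vert Z\Vert_{L^2}\le C\omega^{-1}r^{-2}$ and $\Vert Z\Vert_{H^{-1}}\le C\omega^{-1}r^{-1}$. By \eqref{interp},
\[
\nH Z\le C\omega^{-1}r^{-2+\frac\alpha2}=Cr^{\delta/2}.
\]
As $\nH V\le C$, Lemma \ref{lemm:rep} gives
\begin{equation}\label{e4}
\ns{N(v)-N(V)}+\big|\nH v^2-\nH V^2\big|\le Cr^{\delta/2}.
\end{equation}

\medskip
\noindent\emph{5. The auxiliary norm.}
If $\alpha<2$, the choice of $\delta$ gives
\[
\Vert V\Vert_{L^p}\le C\lambda^{\frac\alpha2}r^{-1+\frac2p}=Cr^{\delta(1-\frac\alpha2)},\qquad\Vert Z\Vert_{L^p}\le C\omega^{-1}r^{-3+\frac2p}=Cr^{\frac{3\delta}2}.
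\]
If $\alpha=2$, then \eqref{UV} gives $\Vert Uv\Vert_{L^1}\le C(\Vert a\Vert_{L^1}+r^\delta+\nH Z)\le Cr^{\delta/2}$. In both cases $\Vert v\Vert_X\to0$ as $r\to0$.

Combining this with \eqref{decomp} and \eqref{QV}--\eqref{e4}, we conclude that
\[
\limsup_{r\to0}\ \sup_t\Big(\Vert v\Vert_X+\Big|\nH v^2-\int_\Omega b^2\,dx\Big|+\ns{N(v)-\pa_tv-L(b^2)}\Big)\le\frac{C_b}\kappa .
\]
Choosing first $\kappa$ large and then $r$ small proves \eqref{attain}. \qed

\end{document}
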